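\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Multiple recurrence along the iterates of Euler's function]{Multiple recurrence without commutativity along the iterates of Euler's function}
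\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sequences $n,\vp(n),\vp(\vp(n)),\ldots$, where $\vp$ is Euler's function, are good for multiple recurrence of any finite collection of invertible measure preserving transformations. No algebraic relation between the transformations and no entropy condition is assumed, and the lower bound is optimal. We also identify the limit of the corresponding multiple ergodic averages when the transformations are mixing or have no Liouville spectrum; some such hypothesis is necessary. As consequences, we find the associated patterns in dense subsets of every countable amenable group and in sets of integers of polylogarithmically small density.
\end{abstract}

\subjclass[2020]{Primary: 37A44; Secondary: 37A30, 11B30, 11N64}
\keywords{Multiple recurrence, non-commuting transformations, Euler's function.}

\maketitle

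\section{Introduction}

Let $T_0,\ldots,T_k$ be invertible measure preserving transformations of a probability space $(X,\X,\mu)$ and let $\mu(A)>0$. Furstenberg and Katznelson \cite{FuK79} proved that if the transformations commute and $a_0(n)=\cdots=a_k(n)=n$, then
\begin{equation}\label{E:rec}
\mu(A\cap T_0^{-a_0(n)}A\cap\cdots\cap T_k^{-a_k(n)}A)>0
\end{equation}
for some $n\in\N$. Bergelson and Leibman \cite{BL96} allowed the $a_i$ to be integer polynomials vanishing at $0$, and Leibman \cite{Le98} allowed the transformations to generate a nilpotent group. In the same generality, Walsh \cite{W12} proved mean convergence of the averages
\begin{equation}\label{E:av}
\frac1N\sum_{n=1}^N T_0^{a_0(n)}f_0\cdots T_k^{a_k(n)}f_k .
\end{equation}

Beyond nilpotent groups most results are negative. For linear iterates, recurrence and convergence can fail \cite{Be85,Fu81}, even in solvable groups \cite{BL04}. Frantzikinakis, Lesigne, and Wierdl \cite[Theorem 1.7]{FLW12} showed that for \emph{every} pair of injective sequences $\N\to\Z\setminus\{0\}$ both properties fail for suitable Bernoulli transformations, and they noted that bounded multiplicity is enough. If $T_0$ has zero entropy, there are positive results for pairs such as $(n,n^2)$ \cite{Fr22,FH23}, but for other pairs zero entropy does not help \cite{Au24,HSY23,KS25}.

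For arbitrary transformations, the positive results on \eqref{E:rec} and \eqref{E:av} that we know of rely on slow growth. The model is the pair $(n,[\sqrt n])$, in which the second sequence is constant on long intervals (see \cite[Theorem 2.7]{Fr10} and the discussion in \cite{FLW12}). A question remains between these two extremes, though we have not seen it recorded as a formal problem. Are there naturally occurring sequences, all of essentially the same growth, that are good for arbitrary transformations?

We show that the iterates $\vp_0(n)=n$, $\vp_{i+1}(n)=\vp(\vp_i(n))$ of Euler's function are such sequences. Their growth is almost linear, since $n/(\log\log n)^i\ll_i\vp_i(n)\le n$ for large $n$. Nevertheless, for all transformations $T_0,\ldots,T_k$ we have
\begin{equation}\label{E:intro1}
\limsup_{n\to\infty}\mu(A\cap T_0^{-n}A\cap T_1^{-\vp_1(n)}A\cap\cdots\cap T_k^{-\vp_k(n)}A)\ge\mu(A)^{k+2}.
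\end{equation}
We also obtain a limit formula. In the case where $T_0$ is ergodic and $T_1,\ldots,T_k$ are mixing, it reads
\begin{equation}\label{E:intro2}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=0}^kT_i^{\vp_i(n)}f_i=\prod_{i=0}^k\int f_i\,d\mu
\end{equation}
in $L^2(\mu)$. To our knowledge, \eqref{E:intro1} and \eqref{E:intro2} are new even when all the transformations are equal.

Exponential sums with $\vp(n)$ in the phase were studied in \cite{BS04,DK15}. Ergodic theorems along slowly growing arithmetic functions, such as the number of prime factors, appear in \cite{BR22,BRR26}. Our problem calls for different information, namely the distribution of $\vp_j(n)$ when the value of $\vp_{j+1}(n)$ is prescribed.

\section{Main results}

\subsection{Our setup}
A \emph{transformation} is an invertible measure preserving map of a probability space $(X,\X,\mu)$. \emph{Different transformations are never assumed to commute.} We write $\cI_T$ for the $\sigma$-algebra of $T$-invariant sets and $\cK_T:=\bigvee_{r\in\N}\cI_{T^r}$ for the rational Kronecker factor.

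\begin{definition}
A real number $\theta$ is \emph{Diophantine} if there is $\kappa\ge1$ such that $\norm{w\theta}\ge\kappa^{-1}w^{-\kappa}$ for all $w\in\N$. An irrational number that is not Diophantine is \emph{Liouville}. A transformation has \emph{no Liouville spectrum} if the Liouville numbers are a null set for all its spectral measures.
\end{definition}

The Liouville numbers have Hausdorff dimension zero. Toral rotations by algebraic vectors have no Liouville spectrum, and neither do transformations whose spectral measures are absolutely continuous apart from atoms at rational points.

\subsection{Results in ergodic theory}
\subsubsection{The limit formula}

\begin{theorem}\label{T:conv}
Let $T_0,\ldots,T_k$ be transformations of $(X,\X,\mu)$. Suppose that each of $T_1,\ldots,T_k$ is mixing or has no Liouville spectrum. Then for all $f_0,\ldots,f_k\in L^\infty(\mu)$ we have, in $L^2(\mu)$,
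$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=0}^kT_i^{\vp_i(n)}f_i=\E(f_0|\cI_{T_0})\prod_{i=1}^k\E(f_i|\cK_{T_i}).
$$
\end{theorem}

For rotations and characters this gives the next statement, in which no rational independence is required.

\begin{corollary}\label{C:equi}
If $\alpha_0$ is irrational and $\alpha_1,\ldots,\alpha_k$ are Diophantine, then the sequence $(\alpha_0n,\alpha_1\vp_1(n),\ldots,\alpha_k\vp_k(n))$ is equidistributed in $\T^{k+1}$.
\end{corollary}

The hypothesis in Theorem~\ref{T:conv} cannot simply be dropped. Let $m_N(\theta):=|\frac1N\sum_{n\le N}e(\theta\vp(n))|$. The set where $\limsup m_N=1$ is a $G_\delta$ containing $\Q$ (see Lemma~\ref{L:div}). The set where $\liminf m_N=0$ is a $G_\delta$ containing the Diophantine numbers. Hence, for a generic rotation, even the single averages along $\vp(n)$ diverge.

\subsubsection{Multiple recurrence}
By \cite[Lemma 1.6]{Chu11}, for bounded $f\ge0$ and arbitrary sub-$\sigma$-algebras $\X_0,\ldots,\X_k$ we have $\int f\prod_i\E(f|\X_i)\,d\mu\ge(\int f\,d\mu)^{k+2}$. Theorem~\ref{T:conv} therefore implies the following.

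\begin{corollary}\label{C:rec}
For transformations as in Theorem~\ref{T:conv} and every $A\in\X$,
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(A\cap\bigcap_{i=0}^kT_i^{-\vp_i(n)}A\Big)\ge\mu(A)^{k+2}.
$$
\end{corollary}

Unlike convergence, recurrence holds with no hypothesis, and it does so uniformly.

\begin{theorem}\label{T:rec}
For every $k\in\N$ there is $C_k>0$ with the following property. Let $T_0,\ldots,T_k$ be arbitrary transformations of $(X,\X,\mu)$, let $A\in\X$, and let $0<\ve<1$. Then
\begin{equation}\label{E:main}
\mu\Big(A\cap\bigcap_{i=0}^kT_i^{-\vp_i(n)}A\Big)\ge\mu(A)^{k+2}-\ve
\end{equation}
for infinitely many $n\in\N$, including one with $\vp_k(n)>1$ and $n\le\exp(C_k\ve^{-80})$.
\end{theorem}

The bound is optimal. If all the $T_i$ are the same Bernoulli shift and $A$ depends on one coordinate, the left side of \eqref{E:main} equals $\mu(A)^{k+2}$ for all large $n$.

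\subsection{Combinatorial consequences}
Since Theorem~\ref{T:rec} applies to actions of any group, the correspondence principle for amenable groups gives:

\begin{corollary}
Let $G$ be a countable amenable group and let $\bar d$ be the upper density along a left F{\o}lner sequence. For all $E\subset G$, $g_0,\ldots,g_k\in G$, and $\ve>0$, there are infinitely many $n$ such that
$$
\bar d\big(\{x\in E\colon g_i^{\vp_i(n)}x\in E\text{ for }i=0,\ldots,k\}\big)\ge\bar d(E)^{k+2}-\ve .
$$
\end{corollary}

The bound on $n$ gives a quantitative result in the integers.

\begin{corollary}
For every $k\in\N$ there is $C_k'>0$ such that, for $N\geq 2$, every $E\subset[N]$ with $|E|\ge C_k'N(\log N)^{-1/(80(k+2))}$ contains $k+2$ distinct integers of the form
$$
x,\ x+n,\ x+\vp_1(n),\ \ldots,\ x+\vp_k(n).
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:rec} to the shift on $\Z/2N\Z$, with $A=E$ and $\ve=\mu(A)^{k+2}/2$. If $C_k'$ is large, then $n\le N$, so the configuration does not wrap around.
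\end{proof}

\subsection{Key ingredients and proof plan}
In both proofs we average the $j$-th factor over sets on which all later iterates are frozen. This is how sub-linear iterates are handled in \cite{Fr10,Fr15}, where the sets are intervals. For us they are fibers of $\vp_{j+1}$, and the work lies in showing that $\vp_j$ is well distributed on them.

\subsubsection{Convergence}
Theorem~\ref{T:conv} is deduced in Section~\ref{S:conv} from the following estimate.

\begin{proposition}\label{P:fiber}
Let $j\ge0$, $r\in\N$, and let $\theta$ be irrational. If $j\ge1$, assume that $\theta$ is Diophantine. Then
$$
\lim_{N\to\infty}\sup_F\Big|\frac1N\sum_{n=1}^Ne(\theta\vp_j(n))\,F(n\bmod r,\vp_{j+1}(n))\Big|=0,
$$
where the supremum is over all functions $F$ bounded by $1$.
\end{proposition}

We first model $\vp_j$ by a completely multiplicative function, using estimates for chains of primes in the manner of \cite{EGPS90}. We then show that $\vp_{j+1}$ typically takes far fewer values than $\vp_j$, because its values have many more prime factors. This way of counting totients goes back to Erd\H{o}s \cite{Er35}. Finally, we extract a large prime factor with the Tur\'an--Kubilius inequality, as in \cite{Ka86}, and apply a bilinear estimate.

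\subsubsection{Recurrence}
For Theorem~\ref{T:rec} we average over special integers whose iterated totients can be written down explicitly. They contain a factor that ranges over a multiplicative F{\o}lner set of smooth numbers. This makes correlations almost invariant under smooth dilations, a finite version of strong stationarity (see \cite{Fr04}). We arrange that the differences within a fiber are smooth multiples of one number. The corresponding vectors are then almost equiangular, and this takes the place of equidistribution.

\subsection{Further directions}
The integers constructed for Theorem~\ref{T:rec} are very sparse. We obtain a set of positive density only under the hypothesis of Theorem~\ref{T:conv}.

\begin{problem}
For arbitrary transformations, does \eqref{E:main} hold for a set of $n$ with positive upper density?
\end{problem}

The construction also uses that $\vp(n)/n$ depends only on the primes dividing $n$.

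\begin{problem}
Does \eqref{E:intro1} hold for the iterates of the sum of divisors function?
\end{problem}

\subsection{Notational conventions}
We write $[N]=\{1,\ldots,N\}$, $Tf=f\circ T$, and $e(t)=e^{2\pi it}$. For real $t$, $\norm{t}$ is the distance to the nearest integer. The average over a finite set $I$ is $\E_{m\in I}$. The letters $p,q$ denote primes, and $\Omega(n)$, $\omega(n)$ count the prime factors of $n$ with and without multiplicity. An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if none is. The \emph{$y$-smooth part} of $n$ is its largest $y$-smooth divisor. The \emph{height} of a reduced fraction $a/b$ is $\max(|a|,|b|)$.

\section{Background material}

\subsection{Basic facts from ergodic theory}
The spectral measure $\sigma_f$ of $f\in L^2(\mu)$ is defined by $\int T^nf\cdot\bar f\,d\mu=\int e(n\theta)\,d\sigma_f(\theta)$. If $\E(f|\cK_T)=0$, then $\sigma_f$ gives no mass to the rationals.

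We need a variant of Chu's inequality. The convexity argument is familiar from work on Sidorenko's conjecture \cite{LS11}.

\begin{lemma}\label{L:lower}
Let each of $P_0,\ldots,P_k$ be an average of finitely many operators $g\mapsto Sg$, where $S$ is a transformation. Then for every $A\in\X$,
$$
\int_A\prod_{i=0}^kP_i^*P_i{\bf 1}_A\,d\mu\ge\mu(A)^{k+2}.
$$
\end{lemma}

\begin{proof}
Let $f={\bf 1}_A$ and assume that $\alpha:=\mu(A)>0$. If $P=\E_sS_s$, then each function $S_s^{-1}Pf$ is bounded away from $0$ on $A$. Concavity of $\log x$ and convexity of $x\log x$ give
$$
\int_A\log(P^*Pf)\,d\mu\ge\E_s\int_A\log(S_s^{-1}Pf)\,d\mu=\int Pf\log Pf\,d\mu\ge\alpha\log\alpha .
$$
Sum this over $P=P_0,\ldots,P_k$ and apply Jensen's inequality to the measure $\alpha^{-1}\mu|_A$.
\end{proof}

\subsection{Basic facts from number theory}
We use three standard estimates (see \cite{Te15}). The Brun--Titchmarsh inequality and partial summation give, uniformly in $d\in\N$ and $N\ge16$,
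\begin{equation}\label{E:BT}
\sum_{p\le N,\ p\equiv1\ (d)}\frac1p\ll\frac{\log\log N}{\vp(d)}.
\end{equation}
The upper bound sieve gives, for $x\ge y\ge2$,
\begin{equation}\label{E:sieve}
|\{m\le x\colon m\text{ is $y$-rough}\}|\ll x/\log y .
\end{equation}
If $\cP$ is a non-empty set of primes up to $N$, $\Lambda=\sum_{p\in\cP}1/p$, and $|\Psi|\le1$, then the Tur\'an--Kubilius inequality gives
\begin{equation}\label{E:TK}
\frac1N\sum_{n\le N}\Psi(n)=\frac1{\Lambda N}\sum_{p\in\cP}\sum_{n\le N/p}\Psi(pn)+O(\Lambda^{-1/2}).
\end{equation}

The next result follows from the central limit theorem for $\omega(\vp_i(n))$ proved by Bassily, K\'atai, and Wijsmuller.

\begin{theorem}[\cite{BKW97}]\label{T:BKW}
For every $i\in\N$, the function $\omega(\vp_i(n))$ has normal order $(\log\log n)^{i+1}/(i+1)!$.
\end{theorem}

\begin{lemma}\label{L:div}
For all $i,r\in\N$, the set of $n$ with $r\mid\vp_i(n)$ has density $1$.
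\end{lemma}

\begin{proof}
Almost every $n$ has a prime factor $p\equiv1\pmod{r^i}$, and then $r^i\mid\vp(n)$. Moreover, $r^{l+1}\mid x$ implies $r^l\mid\vp(x)$.
\end{proof}

\subsection{A bilinear estimate}

\begin{lemma}\label{L:bilinear}
Let $\theta$ be Diophantine and $\delta>0$. There is $c>0$ such that the following holds for large $N$. If $U,V\ge N^\delta$, $\rho$ is a non-zero rational of height at most $N^{2c}$, and $|\alpha_u|,|\beta_v|\le1$, then
$$
\Big|\sum_{u\le U}\sum_{v\le V}\alpha_u\beta_v\,e(\theta\rho uv)\Big|\ll UVN^{-c}.
$$
\end{lemma}

\begin{proof}
Let $\kappa$ be the Diophantine constant of $\theta$, let $2c=\delta/(2\kappa+3)$, and put $Q=[N^{2c}]$. By the Cauchy--Schwarz inequality in $u$, the square of the left side is at most
$$
UV\sum_{|w|\le V}\min(U,\norm{\theta\rho w}^{-1}).
$$
For $0<|w|\le Q$ we have $\norm{\theta\rho w}\ge\eta:=\kappa^{-1}Q^{-2\kappa-1}$. So among any $Q$ consecutive integers $w$, at most one satisfies $\norm{\theta\rho w}<\eta/2$. Such a block contributes at most $U+2Q/\eta\le2U$, and there are $O(V/Q)$ blocks.
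\end{proof}

\section{Cancellation along fibers: The first iterate}

The case $j=0$ of Proposition~\ref{P:fiber} is simpler than the general one and needs no Diophantine condition, so we treat it separately.

\begin{proof}[Proof of Proposition~\ref{P:fiber} for $j=0$]
Fix $\ve>0$, $K\in\N$, and $y\ge2$. Write $n=am$ with $a$ being $y$-smooth and $m$ being $y$-rough. The integers with a given smooth part $a$ have density $w(a):=\gamma/a$, where $\gamma=\prod_{p\le y}(1-1/p)$. Thus $w$ is a probability measure on the $y$-smooth numbers, under which the events $p\mid a$ are independent with probabilities $1/p$.

If $a$ has $K$ distinct odd prime factors, then $2^K\mid\vp(a)$. Hence, for $y$ large enough, there is a finite set $\cA$ of $y$-smooth numbers with $w(\cA)\ge1-\ve$ and $2^K\mid\vp(a)$ for all $a\in\cA$.

Partition $\cA$ into classes $\cC$ according to the pair $(a\bmod r,\vp(a))$, and let $a_\cC=\min\cC$. For fixed $m$, the value $F(am\bmod r,\vp(a)\vp(m))$ is constant on each class. So the absolute value of our average is at most
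$$
\ve+o(1)+\frac1N\sum_\cC\sum_{m\le N/a_\cC}\Big|\sum_{a\in\cC,\ a\le N/m}e(\theta am)\Big|,
$$
where $m$ runs over $y$-rough numbers. Apply the Cauchy--Schwarz inequality in $m$ and expand the square. The terms with $a\ne a'$ contribute $O(1)$, because $\theta$ is irrational and the $y$-rough numbers form a periodic set. The upper limit as $N\to\infty$ is therefore at most
$$
\ve+\sum_\cC w(a_\cC)^{1/2}w(\cC)^{1/2}\le\ve+\Big(\sum_\cC\frac{\gamma}{\vp(a_\cC)}\Big)^{1/2}.
$$
Each $\vp(a_\cC)$ is a $y$-smooth multiple of $2^K$, and each such number arises from at most $r$ classes. So the last sum is at most $r2^{-K}$. Let $K\to\infty$ and $\ve\to0$.
\end{proof}

\section{Cancellation along fibers: The general case}

In this section $j\ge1$, $r$, and a Diophantine $\theta$ are fixed, implied constants may depend on them, and $N$ is large. We put
$$
L=\log\log N,\qquad z=L^{2j+1},\qquad B=\exp(L^{j+3/2}),\qquad y=\exp(\sqrt{\log N}).
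$$
Both $B$ and $y$ are $N^{o(1)}$.

\subsection{A multiplicative model}
Let $h$ be the completely multiplicative function with $h(p)=p$ for $p\le z$ and $h(p)=p-1$ for $p>z$. Its iterates $h_0(n)=n$, $h_{i+1}=h\circ h_i$ are completely multiplicative and satisfy $h_i(n)\le n$. Let $s(n)$ be the $z$-smooth part of $n$. Note that $\Omega(h(x))\ge\Omega(x)$ and $s(x)\mid s(h(x))$.

\begin{definition}
An integer $n\le N$ is \emph{tame} if
\begin{enumerate}
\item $\Omega(h_j(n))\le L^{j+5/4}$ and $\log s(h_j(n))\le L^{j+1/4}$;
\item none of $h_0(n),\ldots,h_j(n)$ is divisible by the square of a prime $q>z$.
\end{enumerate}
The \emph{label} of $n\in\N$ is $\tau(n):=\big(n\bmod r,\ s(h_0(n)),\ldots,s(h_j(n))\big)$.
\end{definition}

Every divisor of a tame integer is tame, and $\tau(mn)=\tau(m)\tau(n)$ coordinatewise.

\begin{lemma}\label{L:tame}
All but $o(N)$ integers $n\le N$ are tame.
\end{lemma}

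\begin{proof}
For a completely additive function $g\ge0$ let $\Sigma(g)=\sum_{p\le N}g(p)/p$. Then $\sum_{n\le N}g(n)\le2N\Sigma(g)$. The function $g\circ h$ is again completely additive, and \eqref{E:BT} gives
$$
\Sigma(g\circ h)\le\Sigma(g)+\sum_{q\le N}g(q)\sum_{l\ge1}\ \sum_{p\le N,\ p\equiv1\ (q^l)}\frac1p\ll L\,\Sigma(g).
$$
We have $\Sigma(\Omega)\ll L$ and $\Sigma(\log s)\ll\log L$. So the mean values of $\Omega(h_j(n))$ and $\log s(h_j(n))$ are $O(L^{j+1})$ and $O(L^j\log L)$, and the first condition fails for $o(N)$ integers.

For the second condition, let $\cD$ be the set of $z$-rough numbers $d$ with $\Omega(d)\in\{1,2\}$. We claim that for $d\in\cD$ and $i\le j$,
\begin{equation}\label{E:chain}
|\{n\le N\colon d\mid h_i(n)\}|\ll NL^{2i}/d .
\end{equation}
This is clear for $i=0$. Suppose that $d\mid h(x)$, where $x=h_{i-1}(n)$. Then either $x$ is divisible by a prime $d'\equiv1\pmod d$, or $d=q_1q_2$ and $x$ is divisible by some $d'=p_1p_2$ with $p_l\equiv1\pmod{q_l}$ for $l=1,2$. In both cases $d'\in\cD$. By \eqref{E:BT}, the sum of $1/d'$ over all such $d'\le N$ is $O(L^2/d)$. This proves \eqref{E:chain} by induction. Summing it over $d=q^2$ with $q>z$, we see that the second condition fails for $O(NL^{2j}/z)=o(N)$ integers.
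\end{proof}

\begin{lemma}\label{L:model}
There are positive rationals $c_i(\tau)$ of height at most $B$ such that
$$
\vp_i(n)=c_i(\tau(n))\,h_i(n)
$$
for all tame $n$ and $0\le i\le j+1$.
\end{lemma}

\begin{proof}
Take $c_0=1$. Suppose that $i\le j$ and $\vp_i(n)=c_ih_i(n)$, where $c_i\le1$ is a quotient of $z$-smooth numbers determined by $\tau(n)$. Write $h_i(n)=s_iu$ with $s_i=s(h_i(n))$. Then $u$ is squarefree and $z$-rough, so $\vp(u)=h(u)$, and $c_is_i$ is a $z$-smooth integer. Hence
$$
\vp_{i+1}(n)=\vp(c_is_i)h(u),\qquad h_{i+1}(n)=s_ih(u).
$$
We can take $c_{i+1}=\vp(c_is_i)/s_i$, which has the same properties and height at most $s_i\le B$. For labels that belong to no tame integer we set $c_i(\tau)=1$.
\end{proof}

\begin{lemma}\label{L:mult}
The tame integers have at most $B$ different labels, and $h_j$ takes each value on at most $B$ tame integers.
\end{lemma}

\begin{proof}
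The number of labels is at most $r\exp((j+1)L^{j+1/4})\le B$.

Let $K=[L^{j+5/4}]$, and suppose that $h(x)=v$ with $\Omega(v)\le K$. Then $\Omega(x)\le K$, so $x=x_1\cdots x_K$ with each $x_l$ prime or $1$, and $v=h(x_1)\cdots h(x_K)$. There are at most $K^K$ ordered factorizations of $v$ into $K$ factors, and $x_l\in\{h(x_l),h(x_l)+1\}$. So there are at most $(2K)^K$ possibilities for $x$. Applying this $j$ times gives the bound $(2K)^{jK}\le B$.
\end{proof}

\subsection{The smooth part of a typical integer}
Fix a small $\delta>0$. Let $\cA$ be the set of tame $y$-smooth integers $a\le y^{1/\delta}$ with
$$
\omega(\vp_{j+1}(a))\ge L^{j+7/4}.
$$

\begin{lemma}\label{L:smooth}
The $y$-smooth part of $n$ belongs to $\cA$ for all but $O(\delta N)+o(N)$ integers $n\le N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:tame}, the smooth part $a$ is tame for all but $o(N)$ integers. The mean value of $\log a$ is $O(\log y)$, so $a>y^{1/\delta}$ for $O(\delta N)$ integers.

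If $a\ge\exp((\log N)^{1/4})$, then $\log\log a\ge L/4$. By Theorem~\ref{T:BKW}, any such $a$ with $\omega(\vp_{j+1}(a))<L^{j+7/4}$ lies in a fixed set of density zero. The sum of $1/a$ over all $a\le y^{1/\delta}$ that violate the condition on $\omega$ is therefore $o(\log y)$. By \eqref{E:sieve}, each of them is the smooth part of $O(N/(a\log y))$ integers $n\le N$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:fiber}}
All estimates below are uniform in $F$. Extend $F$ by zero to non-integer second arguments. Let
$$
\Psi(n):=e\big(\theta c_j(\tau(n))h_j(n)\big)\,F\big(n\bmod r,\ c_{j+1}(\tau(n))h_{j+1}(n)\big)
$$
if the $y$-smooth part of $n$ lies in $\cA$, and $\Psi(n):=0$ otherwise. By Lemmas~\ref{L:tame}, \ref{L:model}, and~\ref{L:smooth}, the average in the proposition equals $\frac1N\sum_{n\le N}\Psi(n)+O(\delta)+o(1)$.

\medskip\noindent\textbf{Step 1: Factorization.}
Let $\cP$ be the set of primes in $(N^\delta,N^{1/3}]$, so that $\Lambda=\log(1/(3\delta))+o(1)$. By \eqref{E:TK}, the average of $\Psi$ is $O(\Lambda^{-1/2})$ plus
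\begin{equation}\label{E:triple}
\frac1{\Lambda N}\sum_{apm\le N}\Psi(apm),
\end{equation}
where $a\in\cA$, $p\in\cP$, and $m$ is $y$-rough. Since $\delta$ is arbitrary, it suffices to show that \eqref{E:triple} tends to $0$ for fixed $\delta$.

If $p$ or $m$ is not tame, then neither is $apm$, and each integer arises from at most $1/\delta$ triples. At a cost of $o(1)$ we may therefore restrict to tame $p$ and $m$, and we do so from now on.

Partition $\cA$ into classes $\cC$ according to the pair $(\tau(a),\vp_{j+1}(a))$, and let $a_\cC=\min\cC$. By Lemma~\ref{L:model}, $h_{j+1}$ is constant on each class. For fixed $p,m$, the factor involving $F$ in $\Psi(apm)$ is then constant on each class too. Thus the absolute value of \eqref{E:triple} is at most $o(1)+(\Lambda N)^{-1}\sum_\cC S_\cC$, where
$$
S_\cC:=\sum_{pm\le N/a_\cC}\Big|\sum_{a\in\cC,\ a\le N/(pm)}e\big(\theta c_j(\tau(apm))\,h_j(a)h_j(p)h_j(m)\big)\Big| .
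$$
There are at most $\Lambda x$ pairs $(p,m)$ with $pm\le x$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
S_\cC^2\le\frac{\Lambda N}{a_\cC}\sum_{a,a'\in\cC}|W(a,a')|,
\end{equation}
where, with $x=N/\max(a,a')$,
$$
W(a,a'):=\sum_{pm\le x}e\big(\theta c_j(\tau(apm))\,(h_j(a)-h_j(a'))\,h_j(p)h_j(m)\big).
$$

\medskip\noindent\textbf{Step 2: The off-diagonal terms.}
Suppose that $h_j(a)\ne h_j(a')$. Split $W(a,a')$ into $O(B^2\log N)$ pieces by fixing the labels of $p$ and $m$ and a range $P<p\le2P$ with $N^\delta\le P\le N^{1/3}$. On each piece,
$$
\rho:=c_j(\tau(apm))(h_j(a)-h_j(a'))
$$
is a fixed non-zero rational of height at most $By^{1/\delta}=N^{o(1)}$.

We let $m$ range up to $N/P$ and separate the variables by writing
$$
{\bf 1}_{pm\le x}=\int_0^1e(tm)\sum_{l\le x/p}e(-tl)\,dt .
$$
The inner sum is bounded by $\min(N,\norm{t}^{-1})$, whose integral is $O(\log N)$. Now collect terms according to $u=h_j(p)\le2P$ and $v=h_j(m)\le N/P$. By Lemma~\ref{L:mult}, each $u$ and each $v$ occurs at most $B$ times. Lemma~\ref{L:bilinear} gives
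$$
|W(a,a')|\ll B^4(\log N)^2N^{1-c}\ll N^{1-c/2}.
$$

\medskip\noindent\textbf{Step 3: The diagonal terms.}
For each $a$ there are at most $B$ elements $a'$ with $h_j(a')=h_j(a)$, and for these $|W(a,a')|\le\Lambda N/a$. All elements of $\cA$ are $N^{o(1)}$, so this bound dominates the total contribution of Step 2. Hence \eqref{E:CS} yields
$$
S_\cC^2\ll(\Lambda N)^2\,\frac{B}{a_\cC}\sum_{a\in\cC}\frac1a .
$$
Another application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:final}
\Big(\frac1{\Lambda N}\sum_\cC S_\cC\Big)^2\ll B\log N\sum_\cC\frac1{a_\cC}.
\end{equation}
A class is determined by one of at most $B$ labels and by the value $v=\vp_{j+1}(a_\cC)\le a_\cC$, which satisfies $\omega(v)\ge L^{j+7/4}$. Therefore
$$
\sum_\cC\frac1{a_\cC}\le B\,2^{-L^{j+7/4}}\sum_{v\le N}\frac{2^{\omega(v)}}v\ll B\,2^{-L^{j+7/4}}(\log N)^2 .
$$
Since $B^2(\log N)^3=\exp(2L^{j+3/2}+3L)$, the right side of \eqref{E:final} tends to $0$. \qed

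\section{Proof of convergence}\label{S:conv}

For $j\ge0$ and $r,N\in\N$, partition $[N]$ into \emph{cells} $I$ according to the pair $(n\bmod r,\vp_{j+1}(n))$.

\begin{lemma}\label{L:cells}
Let $T$ be a transformation and let $f\in L^2(\mu)$ satisfy $\E(f|\cK_T)=0$. If $j\ge1$, assume that $T$ is mixing or has no Liouville spectrum. Then
$$
\lim_{N\to\infty}\frac1N\sum_I\Big\Vert\sum_{n\in I}T^{\vp_j(n)}f\Big\Vert_{L^2(\mu)}=0 .
$$
\end{lemma}

\begin{proof}
The square of this expression is at most $\int\Delta_N\,d\sigma_f$, where
$$
\Delta_N(\theta):=\sum_I\frac{|I|}N\big|\E_{n\in I}\,e(\theta\vp_j(n))\big|^2\le\frac1N\sum_I\Big|\sum_{n\in I}e(\theta\vp_j(n))\Big|\le1 .
$$
The middle term is the supremum in Proposition~\ref{P:fiber}. If $j=0$, or if $T$ has no Liouville spectrum, it tends to $0$ for $\sigma_f$-almost every $\theta$, and we conclude by dominated convergence.

Suppose that $T$ is mixing. Write $\Delta_N(\theta)=\sum_w\nu_N(w)e(w\theta)$, where $\nu_N$ is a probability measure on $\Z$. Lebesgue almost every $\theta$ is Diophantine, so $\max_w\nu_N(w)\le\int_0^1\Delta_N(\theta)\,d\theta\to0$. Since $\int T^wf\cdot\bar f\,d\mu\to0$ as $|w|\to\infty$, we get
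\[
\int\Delta_N\,d\sigma_f=\sum_w\nu_N(w)\int T^wf\cdot\bar f\,d\mu\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
Assume that all $f_i$ are bounded by $1$ and let $\ve>0$. Choose $r$ such that $g_i:=\E(f_i|\cI_{T_i^r})$ is within $\ve$ of $\E(f_i|\cK_{T_i})$ in $L^2(\mu)$ for every $i$. We replace $f_j$ by $g_j$ for $j=0,1,\ldots,k$, in this order.

Consider the $j$-th replacement. The factors with $i>j$ depend on $n$ only through $\vp_{j+1}(n)$. Among the factors already replaced, $T_0^ng_0$ depends only on $n\bmod r$, while for $1\le i<j$ Lemma~\ref{L:div} gives $T_i^{\vp_i(n)}g_i=g_i$ outside a set of density zero. Up to an error $o(1)$ in the average, the product of all factors other than the $j$-th is thus constant on cells.

By Lemma~\ref{L:cells}, the function $f_j-\E(f_j|\cK_{T_j})$ then contributes $o(1)$. So the replacement changes the average by at most $\ve+o(1)$ in $L^2(\mu)$. After the last step, the averages converge to $\E(f_0|\cI_{T_0})\,g_1\cdots g_k$, by Lemma~\ref{L:div} and the mean ergodic theorem. Let $\ve\to0$.
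\end{proof}

\section{Correlation estimates and proof of recurrence}

In this section $k$ is fixed, implied constants depend only on $k$, and $M$ is an integer that is large in terms of $k$. We put
$$
Y=M^{10},\qquad R=M^8,\qquad H=\exp(M^{5/4}),\qquad \Phi=\Big\{\prod_{p\le Y}p^{l_p}\colon0\le l_p<Y\Big\}.
$$
\emph{Smooth} means $Y$-smooth, and $m^\sharp$ denotes the largest $Y$-rough divisor of a non-zero integer $m$.

\subsection{Correlations averaged over smooth dilations}\label{SS:corr}
Let $S$ be a transformation and let $f$ be a real function bounded by $1$. Give $\Phi$ the uniform probability measure, and define a unitary operator on the real Hilbert space $L^2(\Phi\times X)$ by $(Ug)(t,x)=g(t,S^tx)$. Let
$$
v_0(t,x)=f(x),\qquad v_m=U^mv_0,\qquad K(m)=\langle v_m,v_0\rangle=\E_{t\in\Phi}\int f\cdot S^{tm}f\,d\mu .
$$
The function $K$ is even. If $s\in\N$ is smooth, then $|s\Phi\setminus\Phi|\le\Omega(s)|\Phi|/Y$. It follows that
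\begin{equation}\label{E:K}
|K(m)-K(m^\sharp)|\le2\Omega(|m|)/Y\le1/R\qquad\text{for }0<|m|\le H^3 .
\end{equation}

\begin{lemma}\label{L:clique}
Let $I,J\subset[1,H^3]$ be non-empty sets of integers. Suppose that $(m-m')^\sharp$ takes the same value for all distinct $m,m'\in I\cup J$. Then
$$
\norm{\E_{m\in I}v_m-\E_{m\in J}v_m}^2\ll\frac1{|I|}+\frac1{|J|}+\frac1R .
$$
\end{lemma}

\begin{proof}
Let $w$ be the common value and let $\lambda={\bf 1}_I/|I|-{\bf 1}_J/|J|$. Then $\sum\lambda(m)=0$ and $\sum|\lambda(m)|\le2$. By \eqref{E:K}, the left side equals
\[
\sum_{m,m'}\lambda(m)\lambda(m')K(m-m')=(K(0)-K(w))\sum_m\lambda(m)^2+O(1/R).\qedhere
\]
\end{proof}

For $b\in\N$ define the commuting contractions $P_b:=\E_{s\in[R]}U^{bs}$ and the vectors $\pi_b:=P_bv_0$. We write $\approx$ for equality of vectors or numbers up to $O(1/M)$.

\begin{lemma}\label{L:inv}
If $1\le b\le H$ and $|a|\le RH$ are integers, then $U^{ab}\pi_b\approx\pi_b$.
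\end{lemma}

\begin{proof}
Let $1\le2^i\le RH$. Since $2R\le Y$, Lemma~\ref{L:clique} applies to the sets $2^ib[R]$ and $2^{i+1}b[R]$. Telescoping gives $\norm{\pi_{2^ib}-\pi_b}\ll iR^{-1/2}$. The operator $U^{2^ib}$ moves $\pi_{2^ib}$ by at most $2/R$, so it moves $\pi_b$ by $O((i+1)R^{-1/2})$. Expanding $|a|$ in base $2$, we get
\[
\Vert U^{ab}\pi_b-\pi_b\Vert\ll(\log(RH))^2R^{-1/2}\ll1/M .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:orth}
Let $b,w,w'\le H$ be positive integers.
\begin{enumerate}
\item[(i)] We have $\norm{\pi_b-\pi_1}^2\approx\langle\pi_{b^\sharp}-\pi_1,v_0\rangle$.
\item[(ii)] If $w$ and $w'$ are coprime, then $\langle\pi_w-\pi_1,\pi_{w'}-\pi_1\rangle\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:K}, we have $\norm{\pi_b}^2\approx K(b^\sharp)\approx\langle\pi_b,v_0\rangle$. Lemma~\ref{L:inv} gives $P_b\pi_1\approx\pi_1\approx P_b^*\pi_1$, so
\begin{equation}\label{E:b1}
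\langle\pi_b,\pi_1\rangle=\langle v_0,P_b^*\pi_1\rangle\approx K(1).
\end{equation}
Both sides of (i) are therefore $K(b^\sharp)-K(1)+O(1/M)$.

For (ii), consider
$$
\xi:=P_{w'}^*\pi_w=P_wU^{-(R+1)w'}\pi_{w'} .
$$
By Lemma~\ref{L:inv}, we have $U^{aw}\xi\approx\xi$ and $U^{a'w'}\xi\approx\xi$ whenever $|a|,|a'|\le RH$. Every $s\in[R]$ can be written as $aw+a'w'$ with such $a,a'$. Hence
$$
\xi\approx P_1\xi=P_{w'}^*P_w\pi_1\approx\pi_1,
$$
and $\langle\pi_w,\pi_{w'}\rangle=\langle\xi,v_0\rangle\approx K(1)$. Together with \eqref{E:b1}, this proves (ii).
\end{proof}

\begin{proposition}\label{P:switch}
Let $\cQ$ be a set of $M$ primes in $(Y,2Y]$. Let $b$ be a random integer in $[1,H]$ that is always divisible by $(2M)!$ and by $q-1$ for every $q\in\cQ$. Suppose that two independent copies of $b^\sharp$ are coprime with probability at least $1-k/M$. Then
$$
\E_b\norm{\E_{q\in\cQ}\,v_{bq/(q-1)}-P_1^*P_1v_0}\ll M^{-1/4}.
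$$
\end{proposition}

\begin{proof}
For fixed $b$, consider the sets of integers
$$
I_1=\Big\{b+\frac b{q-1}\colon q\in\cQ\Big\},\qquad I_2=\Big\{b+\frac bu\colon u=2,4,\ldots,2M\Big\},\qquad I_3=b[R].
$$
A non-zero difference in $I_1\cup I_2$ has the form $b(u'-u)/(uu')$, where $u,u'$ are even integers in $[2,2Y]$. The numbers $u$, $u'$, $|u'-u|$ are even and at most $2Y$, hence smooth. A difference between elements of $I_2$ and $I_3$ has the form $b(u+1-us)/u$, with $0<|u+1-us|\le2MR\le Y$. Non-zero differences within $I_3$ are smooth multiples of $b$.

In all these cases the largest $Y$-rough divisor of the difference is $b^\sharp$. Lemma~\ref{L:clique}, applied to $I_1,I_2$ and then to $I_2,I_3$, gives
$$
\norm{\E_{q\in\cQ}\,v_{bq/(q-1)}-\pi_b}\ll M^{-1/2}.
$$
Next, expanding the square and using part (ii) of Lemma~\ref{L:orth}, we get $\norm{\E_b(\pi_{b^\sharp}-\pi_1)}^2\ll1/M$. Part (i) then gives
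$$
\E_b\norm{\pi_b-\pi_1}^2\approx\langle\E_b(\pi_{b^\sharp}-\pi_1),v_0\rangle\ll M^{-1/2}.
$$
Finally, $\pi_1\approx P_1^*\pi_1=P_1^*P_1v_0$.
\end{proof}

\subsection{Integers with explicit iterated totients}
Choose disjoint sets $\cQ_0,\ldots,\cQ_k$, each consisting of $M$ primes from $(Y,2Y]$. Define the smooth integers
$$
D=(2M)!\prod_{q\in\cQ_0\cup\cdots\cup\cQ_k}(q-1)^{k+1},\qquad\Gamma_i=\prod_{p\le Y}p^{k+1-i}(p-1)^i\quad(0\le i\le k).
$$
For $t\in\Phi$ and $(q_0,\ldots,q_k)\in\cQ_0\times\cdots\times\cQ_k$, let
$$
b_i=D\prod_{j=i+1}^k\Big(\frac{q_j}{q_j-1}\Big)^{j+1-i},\qquad n_i=t\,\Gamma_i\,b_i\,\frac{q_i}{q_i-1}.
$$

\begin{lemma}\label{L:explicit}
We have $\vp_i(n_0)=n_i$ for $0\le i\le k$. Moreover, $n_k>Y$ and $\log n_0\ll M^{20}$.
\end{lemma}

\begin{proof}
The number $n_i$ is an integer whose prime divisors are exactly the primes up to $Y$ and $q_i,\ldots,q_k$. For $i<k$ this gives
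$$
\vp(n_i)=n_i\prod_{p\le Y}\frac{p-1}p\prod_{j=i}^k\frac{q_j-1}{q_j}=n_{i+1}.
$$
The size bounds follow from $q_k\mid n_k$, $\sum_{p\le Y}\log p\ll Y$, and $\log b_0\ll M\log M$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rec}}
Choose $t,q_0,\ldots,q_k$ uniformly and independently. The integer $b_i$ depends only on $q_{i+1},\ldots,q_k$. It is at most $H$, and it is divisible by $(2M)!$ and by $q-1$ for all $q\in\cQ_i$. Since $b_i^\sharp=\prod_{j>i}q_j^{j+1-i}$, two independent copies of $b_i^\sharp$ are coprime with probability at least $1-k/M$. So Proposition~\ref{P:switch} applies to $b_i$ and $\cQ_i$.

Let $f={\bf 1}_A$. Let $v_m^{(i)}$ and $g_i$ be the vectors $v_m$ and $P_1^*P_1v_0$ of Section~\ref{SS:corr} for $S=T_i^{\Gamma_i}$. They take values in $[0,1]$, and $g_i$ does not depend on $q_0,\ldots,q_k$. By Lemma~\ref{L:explicit},
$$
\E_{t,q_0,\ldots,q_k}\,\mu\Big(A\cap\bigcap_{i=0}^kT_i^{-\vp_i(n_0)}A\Big)=\E_{q_0,\ldots,q_k}\int_{\Phi\times X}f\prod_{i=0}^kv^{(i)}_{b_iq_i/(q_i-1)} .
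$$

We replace the $i$-th factor by $g_i$ for $i=0,1,\ldots,k$, in this order. When the $i$-th factor is replaced, it is the only one that still depends on $q_i$. We may thus average over $q_i$ first, and by Proposition~\ref{P:switch} the replacement costs $O(M^{-1/4})$. The expression above is therefore
$$
\E_{t\in\Phi}\int_A\prod_{i=0}^kg_i(t,x)\,d\mu(x)+O(M^{-1/4}).
$$
For fixed $t$ we have $g_i(t,\cdot)=P^*P{\bf 1}_A$ with $P=\E_{s\in[R]}T_i^{st\Gamma_i}$. By Lemma~\ref{L:lower}, the inner integral is at least $\mu(A)^{k+2}$.

Consequently, for every integer $M\ge C\ve^{-4}$, with $C$ depending only on $k$, one of the integers $n=n_0$ satisfies \eqref{E:main}. By Lemma~\ref{L:explicit}, it also satisfies $\vp_k(n)>M^{10}$ and $\log n\ll M^{20}$. The least such $M$ gives $n\le\exp(C_k\ve^{-80})$, and letting $M\to\infty$ gives infinitely many $n$. \qed

\end{document}
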